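\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\TT{{\mathbb T}}
\newcommand\AAA{{\mathbb A}}
\DeclareMathOperator\Char{Char}
\DeclareMathOperator\Ess{Ess}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Sing{Sing}
\DeclareMathOperator\ord{ord}

\title[Realization of essential coordinate components]
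{Realization of essential coordinate components of characteristic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite Galois invariant set of non-trivial torsion points in a coordinate torus is the set of essential coordinate components of a plane curve. Any finite list of such sets occurs for curves with the same combinatorics and the same ideals of quasiadjunction. We also find obstructions for points in different coordinate tori. This gives a complete classification for two-component curves with simple singularities.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $\cC\subset\PP^2$ consists of $r$ irreducible curves $\cC_1,\dots,\cC_r$, of degrees $d_1,\dots,d_r$, and of a line $\cC_0$ transversal to their union. Put $d=d_1+\dots+d_r$. Evaluation on meridians identifies the characters of $\pi_1(\PP^2\setminus\cC)$ with $(\CC^*)^r$. The \emph{depth} of a non-trivial character $\xi$ is $\dim H^1(\PP^2\setminus\cC;\CC_\xi)$, and $\Char^*_k(\cC)$ is the set of non-trivial characters of depth at least $k$. This is the $k$-th characteristic variety without the trivial character, which we disregard.

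Let $\TT_i=\{t_i=1\}$, and let $\cC(i)$ be obtained from $\cC$ by deleting $\cC_i$. We view $\Char^*_k(\cC(i))$ inside $\TT_i$.

\begin{definition}
An irreducible component of $\Char^*_k(\cC)$ is \emph{coordinate} if it lies in some $\TT_i$, and \emph{essential} if it lies in no $\Char^*_k(\cC(i))$. The union of the essential coordinate components of $\Char^*_1(\cC)$ is denoted by $\Ess(\cC)$.
\end{definition}

The set $\Ess(\cC)$ is finite \cite[Lemma~1.4.3]{Lib}, and it consists of torsion points \cite[Theorem~1]{ACM}. It is Galois invariant, because characteristic varieties are defined over $\QQ$.

Artal, Carmona and Cogolludo \cite{ACC} found two sextics, each made of a conic and a quartic, with the same combinatorics and with $\Char^*_1$ equal to $\emptyset$ and $\{(-1,1)\}$ respectively. The point $(-1,1)$ is essential. They asked whether such points can be computed in the way that Libgober \cite{Lib} computes non-coordinate components, from the ideals of quasiadjunction, and they observed that this works in their example.

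Since then, Artal, Cogolludo and Libgober have related essential coordinate components to weight two cohomology and, for characters of order two, to orbifold pencils \cite{ACL}. They used such pencils to exhibit isolated characters of arbitrary order and depth three \cite{ACL2}. Isolated characters which come from no orbifold pencil also exist \cite{AC}. Artal \cite{Art} computes the depth of coordinate characters by means of a twisted intersection form. To our knowledge, it has not been determined which sets $\Ess(\cC)$ occur, or how much they can vary when the combinatorics is fixed. We show that inside a coordinate torus there is no restriction beyond those listed above.

\begin{theorem}\label{thm-main}
Let $r\ge2$, and let $S_1,\dots,S_N$ be finite, possibly empty, Galois invariant sets of non-trivial torsion points of $\TT_r\subset(\CC^*)^r$. There are curves $\cC^{(1)},\dots,\cC^{(N)}$ with the same combinatorics, and with singularities of type $\AAA$ only, such that:
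\begin{enumerate}
\item $\Char^*_1(\cC^{(\alpha)})=\Ess(\cC^{(\alpha)})=S_\alpha$ for every $\alpha$;
\item every finite abelian cover of $\PP^2$ branched along $\cC^{(\alpha)}$ has a resolution with $b_1=0$;
\item the curves share the components $\cC_0,\dots,\cC_{r-1}$, the singular points other than nodes, and all their ideal sheaves of quasiadjunction.
\end{enumerate}
\end{theorem}

If the $S_\alpha$ have distinct cardinalities, the fundamental groups are pairwise non-isomorphic, so the curves form a Zariski $N$-tuple. By (1) and (3), no rule based on the combinatorics and the ideals of quasiadjunction can compute essential coordinate components. Theorem~\ref{thm-depth} below prescribes the higher characteristic varieties as well.

One would like to replace $\TT_r$ by $\TT_1\cup\dots\cup\TT_r$. The next result shows that this is impossible. For a torsion character $\xi$, write $\xi_i=\exp(2\pi\sqrt{-1}\,a_i)$ with $0\le a_i<1$, and put $\ell(\xi)=\sum a_id_i$.

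\begin{theorem}\label{thm-obs}
Suppose that no coordinate torus contains both of the points $\xi,\xi'\in\Ess(\cC)$. Then:
\begin{enumerate}
\item some singular point of $\cC$ is not quasi-homogeneous;
\item $\ell(\xi)+\ell(\xi')\le d-3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $r=2$. A set equals $\Ess(\cC)$ for some curve with simple singularities if and only if it is a finite Galois invariant set of non-trivial torsion points contained in $\TT_1$ or in $\TT_2$. The same holds for quasi-homogeneous singularities.
\item Let $r\ge3$ and $\zeta=\sqrt{-1}$. Whatever the singularities of $\cC$, the set $\Ess(\cC)$ does not contain all three points
\[
(1,\zeta,\zeta,\dots,\zeta),\qquad(\zeta,1,\zeta,\dots,\zeta),\qquad(\zeta,\zeta,1,\dots,1).
\]
\end{enumerate}
\end{corollary}

Example~\ref{ex} shows that the hypothesis on singularities in Corollary~\ref{cor}(1) cannot be removed. Outside the case of that statement, we do not obtain a full list of the realizable sets that lie in no single coordinate torus.

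Section~\ref{sec-units} expresses depth in terms of units on a covering. The curves are built in Section~\ref{sec-tuples}, by projecting curves from abelian covers. This idea is present, for the double cover branched along a conic, in \cite[Section~5]{ACC} and \cite{AT}; see also \cite{Shi} for splitting curves in Galois covers. Section~\ref{sec-ideals} completes the proof of Theorem~\ref{thm-main}, and Section~\ref{sec-obs} contains the obstructions.

\section{Coordinate components and units}\label{sec-units}

We control fundamental groups through the following consequence of Nori's Weak Lefschetz Theorem.

\begin{lemma}[Nori]\label{lem-nori}
Let $B$ be a simple normal crossing divisor on a smooth projective surface $S$, and let $\Gamma$ be a component with $\Gamma^2>0$. Then the meridians of $\Gamma$ are central in $\pi_1(S\setminus B)$.
\end{lemma}

\begin{proof}
Let $T$ be a tubular neighbourhood of $\Gamma$. By \cite{Nori}, the image of $\pi_1(T\setminus B)$ in $\pi_1(S\setminus B)$ has index at most $\Gamma^2$ divided by the degree of the normal bundle of $\Gamma$. This quotient is $1$. The space $T\setminus B$ retracts to an oriented circle bundle whose fibre is a meridian, and the class of the fibre is central.
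\end{proof}

\begin{lemma}\label{lem-group}
Let $L\subset K$ be normal subgroups of a group $\Pi$, with $K$ of finite index and $L$ central in $K$. Let $\xi$ be a character of $\Pi$.
\begin{enumerate}
\item If $\xi|_L\ne1$, then $H^1(\Pi;\CC_\xi)=0$.
\item If $\xi|_L=1$ and $\xi|_K\ne1$, then $H^1(\Pi;\CC_\xi)=H^1(\Pi/L;\CC_\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Central elements act trivially on cohomology. So in case (1) we have $H^1(K;\CC_\xi)=0$, and $H^1(\Pi;\CC_\xi)$ injects into this space. In case (2) there is no non-zero $\Pi$-equivariant homomorphism $L\to\CC_\xi$, and the inflation-restriction sequence applies.
\end{proof}

For any reduced curve $D=D_1\cup\dots\cup D_m\subset\PP^2$ and any non-trivial character $\xi$ of $\pi_1(\PP^2\setminus D)$, write $\depth_D(\xi)=\dim H^1(\PP^2\setminus D;\CC_\xi)$. Let $\xi_i$ be the value of $\xi$ on a meridian of $D_i$, and let $D_\xi$ be the union of the components with $\xi_i\ne1$. If $D_\xi\subset D'\subset D$, then $\depth_{D'}(\xi)\le\depth_D(\xi)$, because the map of fundamental groups is onto.

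The two lemmas allow us to forget the line $\cC_0$. Its meridian is central. Hence a character which is non-trivial on it has depth zero, and any other non-trivial character has the same depth for $\cC$ as for $\cC_1\cup\dots\cup\cC_r$.

Let $G$ be a finite abelian quotient of $\pi_1(\PP^2\setminus D)$, and let $\pi\colon Y\to\PP^2$ be the associated normal cover. We use the following notation.
\begin{enumerate}
\item $R$ is the reduced preimage of $D$, and $Y^\circ=Y\setminus R$. The group of Weil divisors supported on $R$ is $\Div(R)$.
\item $g_i\in G$ is the class of a meridian of $D_i$. It fixes $\pi^{-1}(D_i)$ pointwise.
\item $\hat Y$ is an equivariant resolution of $Y$, modified only above $\Sing D$, in which the complement of $Y^\circ$ has simple normal crossings.
\item $\cE={\mathcal O}(Y^\circ)^*/\CC^*$ is the lattice of units.
\item $G$ acts on all these objects by pull-back. For a character $\xi$ of $G$, let $e_\xi\in\CC[G]$ be its idempotent. For a $G$-module $V$, put $V_\xi=e_\xi(V\otimes\CC)$.
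\end{enumerate}
Thus $H^1(Y^\circ)_\xi=H^1(\PP^2\setminus D;\CC_\xi)$. Also, the elements of $\Div(R)_\xi$ are supported above the components with $\xi_i=1$.

The next lemma is a version of the descriptions of weight two classes in \cite{ACL,Art}. Its first assertion also follows from Sakuma's formula \cite{Sak}.

\begin{lemma}\label{lem-units}
Let $\xi\ne1$ be a character of $G$ with $\depth_{D_\xi}(\xi)=0$. Then $H^1(\hat Y)_\xi=0$, and $u\mapsto du/u$ induces an isomorphism $\cE_\xi\cong H^1(Y^\circ)_\xi$. In particular,
\[
\depth_D(\xi)=\dim\ker\bigl(\Div(R)_\xi\to\Cl(Y)_\xi\bigr).
\]
\end{lemma}

\begin{proof}
Consider the unbranched cyclic cover of $\PP^2\setminus D_\xi$ defined by $\xi$. After removing finitely many points, it is a Zariski open subset of the normal variety $\hat Y/\ker\xi$. Restriction to such a subset is injective on $H^1$. So $H^1(\hat Y)_\xi$ injects into $H^1(\PP^2\setminus D_\xi;\CC_\xi)=0$.

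Let $\Lambda$ be the lattice of homologically trivial divisors supported on $\hat Y\setminus Y^\circ$. By the Gysin sequence, residues give an isomorphism $H^1(Y^\circ)_\xi\cong\Lambda_\xi$. The kernel of $\Lambda\to\Pic^0(\hat Y)$ is $\cE$. Let $\varepsilon=|G|\sum e_\chi\in\ZZ[G]$, where $\chi$ runs over the Galois conjugates of $\xi$. This element kills $H^1(\hat Y;\ZZ)$, hence it kills $\Pic^0(\hat Y)$. Therefore $\varepsilon\Lambda\subset\cE$ and $\Lambda_\xi=\cE_\xi$. Finally, $\cE$ is also the kernel of $\Div(R)\to\Cl(Y)$.
\end{proof}

\section{Zariski tuples}\label{sec-tuples}

Fix $n\ge2$. The curves will be built one component at a time, within the following class.

\begin{definition}
Let $D=D_1\cup\dots\cup D_m$, with $D_i=\{f_i=0\}$ irreducible. Put $\Pi_i=\pi_1(\PP^2\setminus(D_1\cup\dots\cup D_i))$. We call $D$ a \emph{tower} if the following conditions hold.
\begin{enumerate}
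\item[(T1)] Every $\deg f_i$ is divisible by $n$. Each singular point of $D$ is either a node of one component lying on no other, or a point on exactly two components, which are smooth there and have intersection multiplicity $n$.
\item[(T2)] For $i\ne j$, the restriction of $f_i/z^{\deg f_i}$ to $D_j$ is an $n$-th power in $\CC(D_j)$. Here $z$ is a general linear form.
\item[(T3)] For every $i$, the meridians of $D_i$ are central in the kernel $K_i$ of the map $\Pi_i\to(\ZZ/n)^{i-1}$ given by the linking numbers with $D_1,\dots,D_{i-1}$.
\end{enumerate}
\end{definition}

A smooth curve of degree $n$ is a tower. By (T1), the combinatorics of a tower is determined by the degree and the number of nodes of each component.

For a non-trivial character $\xi$, put $p(\xi)=\max\{i\mid\xi_i\ne1\}$.

\begin{lemma}\label{lem-vanish}
Let $D$ be a tower, let $\xi\ne1$ be a character of $\Pi_m$, and let $p=p(\xi)$.
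\begin{enumerate}
\item $\xi$ has depth zero for $D_1\cup\dots\cup D_p$, and hence for $D_\xi$.
\item If $\xi^n\ne1$, then $\depth_D(\xi)=0$.
\item $\Pi_m$ is virtually nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $L_i$ of $\Pi_i\to\Pi_{i-1}$ is generated by the meridians of $D_i$, so it is central in $K_i$. Lemma~\ref{lem-group}(1), applied to $\Pi_p$, gives (1). If $\xi^n\ne1$, then $\xi$ is non-trivial on $K_i$ for $i>p$, because $K_i$ contains all $n$-th powers. By Lemma~\ref{lem-group}(2), adding $D_{p+1},\dots,D_m$ does not change the depth, which gives (2). Since $K_i/L_i$ embeds in $K_{i-1}$, each $K_i$ is nilpotent by induction.
\end{proof}

Given a tower, take $G=(\ZZ/n)^m$. The cover $Y$ is then the surface
\[
w_i^n=f_i\qquad(1\le i\le m)
\]
in the total space of $\bigoplus{\mathcal O}_{\PP^2}(\deg f_i/n)$. Indeed, this surface is a local complete intersection with isolated singularities, so it is normal. Let $H$ be the pull-back of a line. Then $H^2=|G|$ and $K_Y\sim\kappa H$, where $\kappa$ depends only on $n$ and the degrees.

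By (T2), the curve $R_j=\{w_j=0\}$ has $n^{m-1}$ components. They are birational to $D_j$, and $G/\langle g_j\rangle$ permutes them simply transitively. Choose one of them, $\Gamma_j$.

The divisor $n\Gamma_j$ is Cartier. Above a node, $Y$ has the local equation $w_j^n=xy$, and $x$, $y$ cut out $n$ times the two branches of $R_j$. Above a point of $D_i\cap D_j$, it has the local equation $w_i^n-w_j^n=x^n$. There $n$ times each branch of $R_j$ is cut out by some $w_i-\omega x$ with $\omega^n=1$.

For a non-trivial character $\xi$ of $G$, put
\[
v_j(\xi)=e_\xi[\Gamma_j]\in\Cl(Y)_\xi .
\]
This class is zero if $\xi_j\ne1$.

\begin{lemma}\label{lem-rel}
Let $D_I=\bigcup_{i\in I}D_i$ contain $D_\xi$. Then $\depth_{D_I}(\xi)$ is the dimension of the space of linear relations among the classes $v_j(\xi)$ with $j\in I$ and $\xi_j=1$.
\end{lemma}

\begin{proof}
Let $q\colon Y\to Y_I$ be the quotient by the $g_i$ with $i\notin I$. We have $q_*q^*=\deg q$, and $q^*q_*$ is the sum of the deck transformations. Hence $q_*\colon\Cl(Y)_\xi\to\Cl(Y_I)_\xi$ is an isomorphism. The divisors $e_\xi q_*\Gamma_j$, with $j\in I$ and $\xi_j=1$, are a basis of the $\xi$-part of the divisors of $Y_I$ supported above $D_I$. Now apply Lemma~\ref{lem-units} to $Y_I$; its hypothesis holds by Lemma~\ref{lem-vanish}(1).
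\end{proof}

The following proposition adds a component whose class we are free to choose, while keeping the combinatorics under control.

\begin{proposition}\label{prop-ext}
Let $D^{(1)},\dots,D^{(N)}$ be towers with $m$ components and the same combinatorics. For each $\alpha$, let $c_1^{(\alpha)},\dots,c_m^{(\alpha)}$ belong to the augmentation ideal of $\ZZ[G]$. For $k$ large, there are irreducible curves
\[
Z^{(\alpha)}\sim n\Bigl(kH+\sum_j c_j^{(\alpha)}\Gamma_j\Bigr)\quad\text{on }Y^{(\alpha)},
\]
mapping birationally onto plane curves $D^{(\alpha)}_{m+1}$, such that the curves $D^{(\alpha)}\cup D^{(\alpha)}_{m+1}$ are towers with the same combinatorics.
\end{proposition}

\begin{proof}
We omit $\alpha$ when possible. Put $\Delta=n\sum c_j\Gamma_j$ and $M=nkH+\Delta$. These are Cartier divisors, and $\Delta\cdot H=0$. Therefore
\[
M\cdot H=nk|G|,\qquad p_a(M)=1+\tfrac12(n^2k^2+\kappa nk)|G|+\tfrac12\Delta^2 .
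\]
The integers $\nu_\alpha=p_a(M^{(\alpha)})-\min_\beta p_a(M^{(\beta)})\ge0$ thus do not depend on $k$. We shall give $Z^{(\alpha)}$ exactly $\nu_\alpha$ nodes.

\begin{step}
Behaviour along $R$.
\end{step}

Above a smooth point of $D$ there are local coordinates in which $\pi(x,w)=(x,w^n)$. Call a curve $F\subset Y$ \emph{good} if:
\begin{itemize}
\item it avoids $\pi^{-1}(\Sing D)$;
\item $\pi$ is injective on $F\cap R$;
\item at each point of $F\cap R$ it is a graph $w=\psi(x)$ with $\psi(0)=0\ne\psi'(0)$.
\end{itemize}
The image of such a graph is $y=\psi(x)^n$, which is smooth and has contact of order $n$ with $D=\{y=0\}$.

A general member of a very ample linear system is good and avoids any given finite set. Indeed, passing through a point of $R$ with a prescribed tangent imposes two conditions, and so does passing through two distinct points of one orbit in $R$. In both cases the point varies in a curve.

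Choose $k_0$ such that all the divisors $E_j=n\Gamma_j+k_0H$ are very ample. Put $\sigma=\sum_{g\in G}g$, and choose $\lambda>0$ such that all the $c_j+\lambda\sigma$ have non-negative coefficients. Make these choices uniformly in $\alpha$. Then $c_j+\lambda\sigma=\sum_{a}g_{j,a}$ is a sum of $\lambda|G|$ elements of $G$. Since $c_jH\sim0$ and $\sigma\Gamma_j=nR_j\sim(\deg f_j)H$, we have
\[
M\sim E_0+\sum_{j,a}g_{j,a}E_j ,
\]
where $E_0$ is a multiple of $H$ independent of $\alpha$, and very ample for $k$ large. Choose general curves $F_0\in|E_0|$ and $F_{j,a}\in|E_j|$. They are good, and their intersections with $R$ have disjoint images in $\PP^2$. Hence
\begin{equation}\label{eq-Z0}
Z_0=F_0+\sum_{j,a}g_{j,a}F_{j,a}\in|M|
\end{equation}
is good. Let $s_0$ be an equation of $Z_0$.

\begin{step}
Behaviour away from $R$.
\end{step}

Fix an integer $\rho\ge2$ and points $P_1,\dots,P_\nu\in Y^\circ$ in distinct orbits, where $\nu=\nu_\alpha$. The divisor $R$ is linearly equivalent to a multiple of $H$. So for $k$ large, the sections of $M-\rho R$ have arbitrary $2$-jets at any $\nu+3$ distinct points of $Y^\circ$. Let $V$ be the non-empty affine space of sections
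\begin{equation}\label{eq-s}
s=s_0+(w_1\cdots w_m)^\rho\,t,\qquad t\in H^0(Y,M-\rho R),
\end{equation}
which vanish to order at least two at every $P_l$. Let $Z$ be the zero divisor of a general $s\in V$.

The curve $Z$ is good, because it agrees with $Z_0$ to first order along $R$. It has a node at each $P_l$ and avoids the other points of the orbit of $P_l$. For $P\in Y^\circ$ outside these orbits, each of the following conditions has codimension three in $V$:
\begin{itemize}
\item $s$ and $ds$ vanish at $P$;
\item for some $g\ne1$, both $s$ and $g^*s$ vanish at $P$, with dependent differentials;
\item $s$ vanishes at three points of the orbit of $P$.
\end{itemize}
As $P$ varies in a surface, none of them holds for a general $s$.

The linear system spanned by $V$ has finitely many base points and is generically injective. Since $V$ is dense in it, $Z$ is irreducible by Bertini's theorem. It follows that $Z$ has exactly $\nu$ nodes and maps birationally onto a nodal curve $D_{m+1}$ of degree $nk|G|$, and that $D\cup D_{m+1}$ satisfies (T1).

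By the choice of $\nu_\alpha$, the geometric genus of $D_{m+1}$ does not depend on $\alpha$. Neither, therefore, does its number of nodes.

\begin{step}
Condition {\rm(T2)}.
\end{step}

On $Z$ we have $f_j=w_j^n$, which gives (T2) for the restrictions to $D_{m+1}$.

For the other direction, choose a Weil divisor $M'\sim kH+\sum c_j\Gamma_j$ with no component in $R$, and a rational function $\varphi$ with divisor $Z-nM'$. Its norm $\prod_{g\in G}g^*\varphi$ has divisor $D_{m+1}-n\pi_*M'$ on $\PP^2$. So this norm equals $f_{m+1}/z^{\deg f_{m+1}}$ times the $n$-th power of a rational function which is invertible at the generic point of each $D_j$, $j\le m$. Since $g_j$ fixes $\Gamma_j$ pointwise,
\[
\prod_{g\in G}g^*\varphi\big|_{\Gamma_j}
=\Bigl(\prod_{g\in G/\langle g_j\rangle}g^*\varphi\big|_{\Gamma_j}\Bigr)^{n}.
\]
As $\CC(\Gamma_j)=\CC(D_j)$, this proves (T2).

\begin{step}
Condition {\rm(T3)}.
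\end{step}

The group $K_{m+1}$ is the fundamental group of the complement of $B=R\cup\bigcup_g gZ$ in $Y$. At a point of $Z\cap R$, the branches of $B$ are $w=0$ and $w=\omega\psi(x)$ with $\omega^n=1$, and their tangents are distinct. All other singular points of $B$ on $Z$ are nodes.

Thus, to get simple normal crossings along $Z$, it suffices to blow up once each point of $Z\cap R$ and each $P_l$. The rest of the resolution of $(Y,B)$ takes place away from $Z$. The strict transform of $Z$ has self-intersection
\[
M^2-M\cdot R-4\nu=n^2k^2|G|+O(k),
\]
which is positive for $k$ large. Lemma~\ref{lem-nori} gives (T3).
\end{proof}

When a tower is extended in this way, we choose the new $\Gamma_j$, $j\le m$, above the old ones, and $\Gamma_{m+1}$ above $Z$. Let $\xi\ne1$ satisfy $p(\xi)\le m$. As in Lemma~\ref{lem-rel}, push-forward to $Y$ identifies the $\xi$-parts of the class groups. Since $e_\xi H=0$, we obtain
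\begin{equation}\label{eq-rule}
v_{m+1}(\xi)=n\sum_{j\le m}\xi(c_j)\,v_j(\xi),
\end{equation}
and this relation persists in all further extensions.

\begin{theorem}\label{thm-depth}
Let $\delta_1,\dots,\delta_N\colon(\CC^*)^r\setminus\{1\}\to\ZZ_{\ge0}$ be functions supported on finitely many torsion points. Assume that they are constant on Galois orbits and that $\delta_\alpha(\xi)\le r-p(\xi)$ for all $\xi$. Then there are curves $\cC^{(1)},\dots,\cC^{(N)}$ with the same combinatorics, and with singularities of type $\AAA$ only, such that:
\begin{enumerate}
\item every $\xi\ne1$ has depth $\delta_\alpha(\xi)$ for $\cC^{(\alpha)}$;
\item if $\delta_\alpha(\xi)>0$, then $\{\xi\}$ is an essential coordinate component of $\Char^*_{\delta_\alpha(\xi)}(\cC^{(\alpha)})$;
\item every finite abelian cover of $\PP^2$ branched along $\cC^{(\alpha)}$ has a resolution with $b_1=0$.
\end{enumerate}
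\end{theorem}

\begin{proof}
Choose $n\ge2$ such that the supports consist of $n$-torsion points. We build towers with $2r$ components. The first $r$ are auxiliary and common to all $\alpha$; they are obtained from a smooth curve of degree $n$ by applying Proposition~\ref{prop-ext} with all $c_j=0$. The remaining ones will be $\cC_i=D_{r+i}$. Points of $(\CC^*)^r$ are regarded as characters which are trivial on the auxiliary meridians.

Suppose that $D_1,\dots,D_{r+i-1}$ have been constructed, and let $G=(\ZZ/n)^{r+i-1}$. Each non-trivial $n$-torsion point $\xi\in(\CC^*)^r$ with $p(\xi)<i$ is a character of $G$. Summing over these points, define
\[
\varepsilon_i=|G|\sum_{\delta_\alpha(\xi)>r-i}e_\xi,\qquad
\varepsilon'_i=|G|\sum_{\delta_\alpha(\xi)\le r-i}e_\xi .
\]
By Galois invariance, these elements lie in the augmentation ideal of $\ZZ[G]$. Apply Proposition~\ref{prop-ext}, simultaneously for all $\alpha$, with
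\begin{equation}\label{eq-class}
\sum_j c_j\Gamma_j=\varepsilon'_i\,\Gamma_i+\varepsilon_i\sum_{j<i}\Gamma_{r+j}.
\end{equation}
After $r$ steps, delete the auxiliary components and add a general line $\cC_0$. The resulting curves have the same combinatorics, and their singular points are of types $\AAA_1$ and $\AAA_{2n-1}$. Lemmas~\ref{lem-vanish}(1) and~\ref{lem-units} give (3). By Lemma~\ref{lem-vanish}(2), only $n$-torsion characters can have positive depth.

Let $\xi\ne1$ be such a character, and put $p=p(\xi)$ and $\delta=\delta_\alpha(\xi)$. Write $A_i=v_i(\xi)$ and $B_i=v_{r+i}(\xi)$ for $1\le i\le r$. The depth of $\xi$ for $D_1\cup\dots\cup D_{r+p}$ is zero. So, by Lemma~\ref{lem-rel}, the classes
\[
A_1,\dots,A_r\quad\text{and}\quad B_j\ \ (j<p,\ \xi_j=1)
\]
are linearly independent. By \eqref{eq-rule} and \eqref{eq-class}, there are constants $\lambda_i\ne0$ such that
\[
B_i=\lambda_iA_i\quad(p<i\le r-\delta),\qquad
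B_i=\lambda_i\sum_{j<i,\ \xi_j=1}B_j\quad(r-\delta<i\le r).
\]
Hence the $B_j$ with $j\le r-\delta$ and $\xi_j=1$ are independent, and the last $\delta$ classes lie in their span. Lemma~\ref{lem-rel} gives (1).

If $\delta>0$, the relation for $i=r$ involves every $B_j$ with $\xi_j=1$. Omitting any one of them lowers the dimension of the space of relations by one. Thus $\xi$ has depth $\delta-1$ for each $\cC(j)$ with $\xi_j=1$. Since $\Char^*_1$ is finite, this proves (2).
\end{proof}

\begin{remark}
For a character with $\depth_{D_\xi}(\xi)=0$, Lemma~\ref{lem-units} bounds the depth by the number of trivial coordinates. Theorem~\ref{thm-depth} attains this bound whenever the trivial coordinates are the last ones.
\end{remark}

\section{Ideals of quasiadjunction}\label{sec-ideals}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Theorem~\ref{thm-depth} to the indicator functions $\delta_\alpha$ of the sets $S_\alpha$. This gives (1) and (2). We check that the construction can be made to satisfy (3).

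Since $\delta_\alpha\le1$, the divisor \eqref{eq-class} does not depend on $\alpha$ when $i<r$. So we may take the same $D_1,\dots,D_{2r-1}$ for all $\alpha$, and also the same line $\cC_0$.

In the last application of Proposition~\ref{prop-ext} there is then a single surface $Y$, and we use the same curves $F_0$ and $F_{j,a}$ for all $\alpha$. By \eqref{eq-Z0}, all the $Z_0^{(\alpha)}$ have the same image in $\PP^2$. By \eqref{eq-s}, the curves $\cC_r^{(\alpha)}$ therefore meet $\cC_1\cup\dots\cup\cC_{r-1}$ at the same points. Their local equations $y=\psi_\alpha(x)^n$ at these points even agree modulo $x^\rho$. All other singular points of $\cC^{(\alpha)}$ on $\cC_r^{(\alpha)}$ are nodes.

The ideals of quasiadjunction are trivial at nodes. At any other singular point they are determined by the divisorial valuations of the minimal embedded resolution and by their values on the branches \cite{Lib}. At a point of $\cC_i\cap\cC_r^{(\alpha)}$, this resolution blows up the first $n$ infinitely near points of $\cC_i$. Both branches pass through all of them with multiplicity one. These data do not depend on $\alpha$, so the ideal sheaves coincide.
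\end{proof}

The integer $\rho$ is arbitrary. Hence no fixed finite jet of the curve at its non-nodal singular points, added to the combinatorics, determines $\Ess(\cC)$. In particular, the agreement with Libgober's method observed in \cite[Section~4]{ACC} does not hold in general.

\begin{remark}
No point of $S_\alpha$ of order greater than two is the pull-back, by an orbifold pencil, of a character of positive depth. If the orbifold were compact, a cyclic branched cover of $\PP^2$ would dominate a curve of positive genus, contrary to Theorem~\ref{thm-main}(2). Otherwise the orbifold group is a free product of cyclic groups. It is virtually nilpotent by Lemma~\ref{lem-vanish}(3), hence cyclic or infinite dihedral. In such a group, a non-trivial character of positive depth has order two.
\end{remark}

\section{Components in different coordinate tori}\label{sec-obs}

Let $\xi,\xi'\in\Ess(\cC)$ have no trivial coordinate in common. We use the notation of Section~\ref{sec-units}, with $D=\cC_1\cup\dots\cup\cC_r$ and with $G$ the image of $(\xi,\xi')$.

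Since $\xi$ is essential and coordinate, $\depth_{D_\xi}(\xi)=0$. By Lemma~\ref{lem-units} there is a non-zero closed logarithmic form $\eta$ on $Y$ which comes from $\cE_\xi$. Its residues form a non-zero element of $\Div(R)_\xi$. So $\eta$ has poles on $Y$, and they all lie above components with $\xi_i=1$. Choose $\eta'$ in the same way for $\xi'$. The forms $\eta$ and $\eta'$ have no common polar component on $Y$.

The next proof is a variant of the logarithmic Castelnuovo--de Franchis argument used in \cite{Ara}.

\begin{proposition}\label{prop-wedge}
$\eta\wedge\eta'\ne0$.
\end{proposition}

\begin{proof}
Suppose that $\eta=h\eta'$ with $h\in\CC(Y)$. Then $h$ is an eigenfunction for the character $\xi/\xi'\ne1$, so it is not constant. The algebraic closure of $\CC(h)$ in $\CC(Y)$ is $G$-stable. It defines a smooth projective curve $\Sigma$ and an equivariant rational map $\phi\colon Y\dashrightarrow\Sigma$.

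Both forms are closed, so $dh\wedge\eta'=0$. Thus $\eta'=h_1\,dh$, and $dh_1\wedge dh=0$. Therefore $\eta=\phi^*\theta$ and $\eta'=\phi^*\theta'$ for rational eigenforms $\theta,\theta'$ on $\Sigma$. Let $\Theta,\Theta'$ be their sets of poles, which are $G$-stable.

A prime divisor of $Y$ is a pole of $\eta$ exactly when $\phi$ contracts it to a point of $\Theta$, and likewise for $\eta'$. Hence neither of $\Theta,\Theta'$ contains the other, and their union contains at least two orbits. Moreover, regular functions on the affine curve $\Sigma^\circ=\Sigma\setminus(\Theta\cup\Theta')$ pull back to functions without poles on $Y^\circ$. So $\phi$ restricts to a dominant morphism $Y^\circ\to\Sigma^\circ$.

The curve $\Sigma/G$ is rational, being dominated by $\PP^2$. The two orbits thus give a non-constant $G$-invariant unit $\tau$ on $\Sigma^\circ$. For $s\in\CC$, let ${\mathcal L}_s$ be the equivariant local system on $\Sigma^\circ$ defined by $\tau^s$. Computing with an equivariant cell decomposition shows that
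\[
\dim H^1(\Sigma^\circ;{\mathcal L}_s)_\xi-\dim H^0(\Sigma^\circ;{\mathcal L}_s)_\xi
\]
does not depend on $s$. For $s=0$ it is positive, because $\xi\ne1$ and $\theta$ has a non-zero residue. Hence $H^1(\Sigma^\circ;{\mathcal L}_s)_\xi\ne0$ for all $s$.

The image of $\pi_1(Y^\circ)$ in $\pi_1(\Sigma^\circ)$ has finite index, so $\phi^*$ is injective on these spaces. Now $\tau$ descends to a non-constant unit on $\PP^2\setminus D$. The monodromies $\chi_s$ of its powers $\tau^s$ form a non-constant family of characters, and we have shown that $H^1(\PP^2\setminus D;\CC_{\xi\chi_s})\ne0$ for all $s$. This contradicts the fact that $\xi$ is isolated in $\Char^*_1(\cC)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-obs}]
(1) Suppose that all singular points of $\cC$ are quasi-homogeneous. After composing with a power map, the local $\CC^*$-actions lift to the germs of $Y$. By \cite{OW}, a normal surface singularity with a good $\CC^*$-action has a star-shaped resolution graph. So the dual graph of the exceptional divisor of $\hat Y\to Y$ is a forest.

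Let $\cE_{[\xi]}\subset\cE$ be the sublattice whose complexification is the sum of the $\cE_\chi$, for $\chi$ conjugate to $\xi$. Let $u$ be a unit with class in $\cE_{[\xi]}$, and let $\Gamma$ be a component of $R$ above some $\cC_i$ with $\xi_i\ne1$. The sum of the elements of $\langle g_i\rangle$ kills $\cE_{[\xi]}$, so $\prod_{g\in\langle g_i\rangle}g^*u$ is constant. Since $g_i$ fixes $\Gamma$ pointwise, it follows first that $\ord_\Gamma u=0$, and then that $u|_\Gamma$ is constant.

Take also $u'$ with class in $\cE_{[\xi']}$, and put $\Omega=\frac{du}{u}\wedge\frac{du'}{u'}$. The residue of $\Omega$ along a boundary curve $E\subset\hat Y$ is, up to sign, the logarithmic differential of
\[
\bigl(u^{\ord_Eu'}/u'^{\,\ord_Eu}\bigr)\big|_E .
\]
Along each component of $R$, one of $u,u'$ is a non-zero constant, so this residue vanishes. Hence the polar divisor of $\Omega$ is exceptional.

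If this divisor were non-empty, some component $E$ would meet the rest of it in at most one point, since the graph is a forest. The function above would then have at most one zero or pole on $E$. It would be constant, and $E$ would not be a pole. Thus $\Omega$ is holomorphic on $\hat Y$.

The class of $\Omega$ in $H^2(Y^\circ;\CC)$ is $(2\pi\sqrt{-1})^2$ times an integral class, so it is real. Therefore $\Omega-\bar\Omega$ lies in the kernel of $H^2(\hat Y;\CC)\to H^2(Y^\circ;\CC)$. This kernel is spanned by classes of curves, which have type $(1,1)$. Hence $\Omega=0$. But $\eta\wedge\eta'$ is a linear combination of such forms $\Omega$, contrary to Proposition~\ref{prop-wedge}.

\smallbreak
(2) View $\eta$ and $\eta'$ as multivalued forms on $\PP^2\setminus D$, with monodromies $\xi$ and $\xi'$. Let $a_i,a'_i\in[0,1)$ be the corresponding exponents. Near a smooth point of $D$ on $\cC_i=\{y=0\}$, the fact that $\eta$ is logarithmic on $Y$ means that
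\[
\eta=y^{a_i}\Bigl(h_1\frac{dy}{y}+h_2\,dx\Bigr)
\]
with $h_1,h_2$ holomorphic, and similarly for $\eta'$. Now take affine coordinates $x,y$ on $\PP^2\setminus\cC_0$ and affine equations $f_i$ of the $\cC_i$. Then
\[
\eta\wedge\eta'=P\,\prod_i f_i^{\,a_i+a'_i-1}\;dx\wedge dy ,
\]
where $P$ is a rational function, regular outside a finite set. So $P$ is a polynomial, and it is non-zero by Proposition~\ref{prop-wedge}. The form is regular at a general point of $\cC_0$, which gives $\deg P+\ell(\xi)+\ell(\xi')-d\le-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) follows from Theorems~\ref{thm-main} and~\ref{thm-obs}(1), since simple singularities are quasi-homogeneous.

For (2), suppose that $\Ess(\cC)$ contains the three points. Then it contains their complex conjugates, no two of which share a trivial coordinate. The values of $\ell$ at these conjugates add up to $\frac34\cdot2d$. So the two largest values add up to at least $d$, contrary to Theorem~\ref{thm-obs}(2).
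\end{proof}

We finish with a curve of degree eight for which $\Ess(\cC)$ meets both coordinate tori.

\begin{example}\label{ex}
Let $g=y^2+q(x,z)$, where $q$ is a general quadratic form. Put
\begin{gather*}
P=z(g+x^2)+x^3,\qquad Q=2(xz+x^2-g),\qquad f=P^2-gQ^2,\\
B=g-x^2,\qquad A=zB^2+x^5-3x^3g+4xg^2 .
\end{gather*}
One has $(P+Q\sqrt g)(\sqrt g-x)^2=A-2\sqrt g^{\,5}$. Taking norms gives
\[
A^2-fB^2=4g^5 .
\]
As a polynomial in $x,z,g$, the form $f$ is quadratic in $z$ with leading coefficient $B^2$. It is not divisible by $B$, and its discriminant is $g$ times a square. So it defines an irreducible curve in $\PP(1,1,2)$. The sextic $\cC_2=\{f=0\}$ is the preimage of this curve under the double cover branched along $g=q$. It is irreducible, because this branch curve is transversal to $f=0$. Let $\cC_1=\{g=0\}$.

The functions
\[
\frac{P+Q\sqrt g}{P-Q\sqrt g}\qquad\text{and}\qquad\frac{A+B\sqrt f}{A-B\sqrt f}
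\]
are non-constant units on the two double covers of $U=\PP^2\setminus(\cC_1\cup\cC_2)$ defined by $\sqrt g$ and $\sqrt f$. The involutions invert them. Hence $(-1,1)$ and $(1,-1)$ have positive depth. They have depth zero for the single components, because the Alexander polynomial of an irreducible curve takes the value $\pm1$ at $1$, and so does not vanish at $-1$.

It remains to see that these points are isolated. By \cite[Theorem~1]{ACM}, a component of positive dimension is pulled back from an orbifold curve. The units of $U$ are generated, up to constants, by $f/g^3$. So this orbifold would be $\CC^*$, and $f/g^3\colon U\to\CC^*$ would have a multiple fibre. At a point with $x=g=0$ and $z=1$, use $x,B$ as local coordinates, of weights $2$ and $5$. For every $\lambda\in\CC$,
\[
f-\lambda g^3=B^2+4x^5+\text{terms of higher weight}.
\]
Every fibre thus has a reduced component, and none is multiple. Therefore $(-1,1)$ and $(1,-1)$ both belong to $\Ess(\cC)$.
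\end{example}

\end{document}
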